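# A short proof of the An–Huang static extension theorem, with finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Huang proved that Bartnik's static extension problem is locally well posed for an open dense set of leaves in a one-sided family of analytic hypersurfaces in an asymptotically flat static vacuum manifold. We give a short proof of this theorem and of their two criteria for well-posedness. The proof also shows that the exceptional set is finite and that the hypersurfaces need not be analytic. The main observation is that kernel elements on nested domains, extended by zero, span a space on which the linearized Einstein form vanishes. An elementary inequality shows that such a space is finite dimensional modulo gauge.

## 1. Results

### Setting

Fix $n\ge3$, $0<\alpha<1$ and $\frac{n-2}2<q<n-2$. Note that $q\ne1$. Let $(M^n,g,u)$ be a smooth asymptotically flat static vacuum triple with $u>0$:
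$$u\operatorname{Ric}_g=D^2u,\qquad \Delta_gu=0,\qquad (g-g_{\mathbb E},u-1)\in C^{2,\alpha}_{-q}.$$
Here $D$ is the connection of $g$. Let $r$ be a smooth positive function equal to $|x|$ on the end.

An *exterior region* is a closed connected domain $E\subset\operatorname{Int}M$ that contains the end and has smooth, compact, connected, nonempty boundary $\Sigma$. We write $\nu$ for the unit normal pointing into $E$, and $A,H$ for the second fundamental form and mean curvature. A subset $\hat\Sigma\subset\Sigma$ is *generating* if it is nonempty, open and connected, and $\pi_1(\hat\Sigma)\to\pi_1(E)$ is onto. This is the condition $\pi_1(E,\hat\Sigma)=0$ of [AH].

Let $\mathscr D$ be the group of diffeomorphisms of $E$ that fix $\Sigma$ pointwise and differ from an orientation-preserving rigid motion by a $C^{3,\alpha}_{1-q}$ term. Let $\mathcal X$ be the space of vector fields that vanish on $\Sigma$ and differ from a Euclidean Killing field by a $C^{3,\alpha}_{1-q}$ term.

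Let $\mathcal N(E)$ be the space of solutions $(h,v)\in C^{2,\alpha}_{-q}(E)$ of the linearized static equations with
$$h^\top=0,\qquad H'(h)=0\qquad\text{on }\Sigma .$$
Primes on geometric quantities denote linearizations at $(g,u)$. The elements $(L_Xg,Xu)$ with $X\in\mathcal X$ are called *trivial*. Their codimension in $\mathcal N(E)$ is denoted $\operatorname{null}(E)$.

We use harmonic coordinates on the end [Ba]. By elliptic regularity, the background then decays in $C^{k,\alpha}_{-q}$ for every $k$. This loses no generality. The chart changes by a $C^{3,\alpha}_{1-q}$ term, which preserves $C^{2,\alpha}_{-q}$ and $\mathscr D$. Triviality is also preserved, because the asymptotic condition on $X$ is automatic (Step 3 of Proposition 5).

### Statements

**Theorem A.** *Suppose $\operatorname{null}(E)=0$. There are $\epsilon_0,C>0$ and a $C^{2,\alpha}_{-q}$ neighborhood $\mathcal U$ of $(g,u)$ with the following property. Whenever*
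$$\epsilon:=\|(\tau,\phi)-(g^\top,H)\|_{C^{2,\alpha}(\Sigma)\times C^{1,\alpha}(\Sigma)}<\epsilon_0,$$
*there is a static vacuum pair $(\tilde g,\tilde u)$ on $E$, depending smoothly on $(\tau,\phi)$, with*
$$(\tilde g^\top,H_{\tilde g})=(\tau,\phi),\qquad \|(\tilde g-g,\tilde u-u)\|_{C^{2,\alpha}_{-q}}\le C\epsilon .$$
*Every static vacuum pair in $\mathcal U$ with these boundary data is carried to $(\tilde g,\tilde u)$ by a unique element of $\mathscr D$, and this element is close to the identity.*

**Theorem B.** *An element $(h,v)\in\mathcal N(E)$ is trivial if one of the following holds on a generating set $\hat\Sigma$:*

- (I) $A'(h)=0$, $\ v=0$ *and* $\nu'(h)(u)+\nu(v)=0$;
- (II) $A'(h)=0$ *and* $\big((D_\nu^k\operatorname{Ric})'(h)\big)^\top=0$ *for all* $k\ge0$.

*Conversely, trivial elements satisfy* (I) *and* (II) *on all of $\Sigma$.*

The higher derivatives in (II) are computed on a smooth representative modulo trivial elements, which exists by Lemma 2.

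**Theorem C.** *For each exterior region $E_*$ there is $d<\infty$ with the following property. Let $E_*\supset E_1\supset\dots\supset E_m$ be exterior regions, and put $E_{m+1}=\emptyset$. Suppose each $\partial E_i$ contains a generating set $\hat\Sigma_i$ disjoint from $E_{i+1}$. Then*
$$\sum_{i=1}^m\operatorname{null}(E_i)\le d .$$

**Corollary D.** *Let $E_t$, $a\le t\le b$, be a smooth family of exterior regions whose boundaries move with normal velocity $\zeta\nu$. Suppose $\zeta\ge0$, and $\zeta>0$ on a generating set $\hat\Sigma_t$ for each $t$. Then for all but finitely many $t$ we have $\operatorname{null}(E_t)=0$. For these $t$, Theorem A applies, and every element of $\mathcal N(E_t)$ satisfies* (I) *and* (II).

### Previous work and what is new

The main result of An and Huang [AH] consists of three theorems:

- Their Theorem 3, stated in detail as Theorem 5.1, is Theorem A.
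- Their Theorem 5 is Theorem B, with $\hat\Sigma$ assumed analytic in case (II).
- Their Theorem 7 gives Corollary D for an open dense set of $t$, with every $\hat\Sigma_t$ assumed analytic.

Earlier results near the flat metric are due to Miao [M2], Anderson–Khuri [AK], Anderson [An] and An–Huang [AH1, AH2]. Schwarzschild spheres are treated in [El, AAEH]. Recently An and Huang [AH3] proved well-posedness without genericity for exterior regions in backgrounds that are *strictly stable* for the ADM mass, such as Euclidean space. For arbitrary backgrounds, [AH] is the best result, and the only proof, that I know.

There are three new points here.

1. **A simpler proof.** The genericity argument in [AH] differentiates kernel elements in $t$, uses a Green identity with boundary terms, inducts over all normal derivatives, and then needs analytic regularity up to the boundary. Section 4 replaces all of this by one inequality and a dimension count. In the nonlinear step, a finite-dimensional parameter replaces the auxiliary PDE of [AH], and no cokernel has to be identified.
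2. **Finitely many exceptions.** The bound in Theorem C is uniform over all families in $E_*$.
3. **No analyticity.** An and Huang expected that this hypothesis could be removed [AH, after Theorem 7].

The count adapts the idea behind the Morse–Smale index theorem [Sm]. The inequality is a variant of the second variation computation of Choquet-Bruhat and Marsden [CM]. Extension by zero is the linear form of Miao's corner condition [M1]. The facts that kernel elements are null for the second variation and that stability passes to smaller exteriors are used in [AH3]. We assume no stability and use the cross terms between different regions instead. Other borrowed ideas are credited where they occur. No result from the literature on static extensions is assumed.

## 2. Preliminaries

### The Ricci-flat picture

On $M\times\mathbb R/\mathbb Z$, with circle coordinate $z$, put $\theta=u\,dz$ and $\mathbf g=g+\theta^2$. The static equations say that $\operatorname{Ric}(\mathbf g)=0$.

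A *static tensor* is $\mathbf h=h+w\theta^2$, where $h$ is a symmetric 2-tensor and $w$ a function on $M$. The variation $(h,v)$ corresponds to $w=2v/u$. We regard $h$ itself as a static tensor with $w=0$. Vector fields always come from $M$ and are identified with 1-forms. Integrals use the measure $u\,dv_g$ unless stated otherwise.

Let $\nabla$ be the connection of $\mathbf g$, and set
$$T\mathbf h=\mathbf h-\tfrac12(\operatorname{tr}\mathbf h)\mathbf g,\qquad \beta=-\operatorname{div}T,\qquad \delta^*X=\tfrac12L_X\mathbf g .$$
The map $T$ is invertible. Write $\beta_g,\delta_g^*$ for the corresponding operators of $g$, so that $\delta^*X=\delta_g^*X+u^{-1}X(u)\theta^2$. We use the standard identities [Be]
$$2\operatorname{Ric}'(\mathbf h)=\nabla^*\nabla\mathbf h-2\mathring R\mathbf h-2\delta^*\beta\mathbf h,\qquad \operatorname{Ric}'(\delta^*X)=0,\tag{1}$$
$$2\beta\delta^*=\nabla^*\nabla-\operatorname{Ric}\qquad\text{(for any metric)},\tag{2}$$
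$$D_iD_jX_k=D_ih_{jk}+D_jh_{ik}-D_kh_{ij}+(\operatorname{Rm}*X)_{ijk}\qquad\text{if }\delta_g^*X=h.\tag{3}$$
Here $\mathring R$ is the action of the curvature of $\mathbf g$ on symmetric tensors. By (3), a Killing field on a connected manifold is zero if it vanishes on a piece of a hypersurface.

For any metric of the form $g+\theta^2$, the $\theta^2$ component of the Einstein tensor is $-\frac12R_g$. Therefore
$$-2\langle T\operatorname{Ric}'(\mathbf h),\theta^2\rangle=R'(h)=\operatorname{div}_g(\operatorname{div}_gh-d\operatorname{tr}h)-\langle\operatorname{Ric}_g,h\rangle.\tag{4}$$

### Standard analytic facts

Let $H^2_\sigma$ have squared norm $\sum_{j\le2}\int r^{2(j-\sigma)-n}|D^jX|^2$, and let $L^2_\sigma$ be defined by the term $j=0$.

**(F1) Elliptic theory** [ADN, LM, MP]. Consider an operator $D^*D+a*D+b$ on tensors over $E$, with $a\in C^{k,\alpha}_{-1-q}$ and $b\in C^{k,\alpha}_{-2-q}$ for all $k$. Impose boundary conditions satisfying the complementing condition. For $\sigma\in(2-n,1)\setminus\{0\}$, this problem is Fredholm on $H^2_\sigma$ and on $C^{k,\alpha}_\sigma$, $k\ge2$. The usual estimates and boundary regularity hold. For $\nabla^*\nabla$ with Dirichlet conditions on a subbundle and Neumann conditions on its orthogonal complement, the problem is bijective if $\sigma<0$ and surjective if $\sigma>0$.

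**(F2) Hardy's inequality** [Ba]. On an exterior region, $\int r^{-2}|f|^2\le C\int|Df|^2$ for tensors $f\in H^1_{\rm loc}$ with $f/r\in L^2$.

**(F3) Interior analyticity** [MzH, DK, Mo]. The pair $(g,u)$ is analytic in a suitable atlas of $\operatorname{Int}M$. Weak solutions of homogeneous linear elliptic systems with analytic coefficients are analytic.

**(F4) Unique continuation** [Ar]. On a connected manifold, a smooth section $S$ with $|D^*DS|\le C(|S|+|DS|)$ is zero if it vanishes on a nonempty open set.

### The linear problem

Near $\Sigma$ write $g=ds^2+\gamma_s$, where $s$ is the signed distance and $s\geq0$ on $E$. The next lemma goes back to [AK].

**Lemma 1.** *The boundary value problem*
$$\mathbf h\mapsto\big(\operatorname{Ric}'(\mathbf h)+\delta^*\beta\mathbf h,\ \beta\mathbf h|_\Sigma,\ h^\top,\ H'(h)\big)$$
*is elliptic and has index zero on $C^{2,\alpha}_{-q}(E)$.*

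*Proof.* By (1), the interior operator is $\frac12\nabla^*\nabla-\mathring R$. Use the components
$$a=h^\top,\quad \omega=h(\partial_s,\cdot)^\top,\quad e=\tfrac12(w-h_{ss}),\quad f=\tfrac12(w+h_{ss}).$$
Up to terms of order zero, and with tangential $d$ and $\operatorname{div}$,
$$H'(h)=\tfrac12\partial_s\operatorname{tr}a-\operatorname{div}\omega,\qquad \beta\mathbf h(\nu)-H'(h)=\partial_se,$$
$$-(\beta\mathbf h)^\top=\partial_s\omega-df+\operatorname{div}a-\tfrac12d\operatorname{tr}a .$$
Our boundary operator is equivalent to
$$B_1=\big(a,\ \beta\mathbf h(\nu)-H'(h),\ -(\beta\mathbf h)^\top,\ H'(h)\big).$$
Put $B_0=(a,\partial_se,\partial_s\omega,\partial_sf)$ and $B_\lambda=(1-\lambda)B_0+\lambda B_1$ for $0\le\lambda\le1$. On a decaying half-space solution, proportional to $\exp(i\xi\cdot y-s)$ with $|\xi|=1$, the principal part of $B_\lambda=0$ gives
$$a=0,\qquad e=0,\qquad \omega=-i\lambda f\xi,\qquad (1-\lambda+\lambda^2)f=0 .$$
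So every $B_\lambda$ satisfies the complementing condition, and the index is independent of $\lambda$. At $\lambda=0$ the problem is a compact perturbation of the bijective one in (F1). ∎

We say that $(h,v)\in\mathcal N(E)$ is in *normal form* if it is smooth up to $\Sigma$ and $h(\partial_s,\cdot)=0$ near $\Sigma$. In that case
$$h=0,\qquad \nu'(h)=0,\qquad \partial_sh=2A'(h),\qquad \partial_s\operatorname{tr}h=2H'(h)=0\qquad\text{on }\Sigma.\tag{5}$$
**For an element in normal form, we always extend $h$ by zero outside $E$.** The extension is Lipschitz.

**Lemma 2.** *Every element of $\mathcal N(E)$ differs by a trivial element from one in normal form.*

*Proof.* By (2) and (F1), solve $\beta\delta^*X=\beta\mathbf h$ with $X\in C^{3,\alpha}_{1-q}$ and $X|_\Sigma=0$. Then $\mathbf h-\delta^*X$ lies in the kernel of the problem in Lemma 1, so it is smooth.

Now assume that $\mathbf h$ is smooth. For $X=\eta\partial_s+\xi$ with $\xi$ tangential, the equation $L_Xg(\partial_s,\cdot)=h(\partial_s,\cdot)$ reads
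$$2\partial_s\eta=h_{ss},\qquad \gamma_s(\partial_s\xi,\cdot)=h(\partial_s,\cdot)^\top-(d\eta)^\top .$$
Integrate from $X|_\Sigma=0$, cut $X$ off outside a collar, and subtract $(L_Xg,Xu)$. ∎

## 3. A criterion for triviality

Call a symmetric tensor $h$ *gauge-analytic* at $p\in\operatorname{Int}M$ if, on a neighborhood of $p$ in $M$, we have $h=a+\delta_g^*Y$ with $a$ analytic and $Y\in H^2$.

**Lemma 3.** *If $\mathbf h=h+w\theta^2\in H^1$ solves $\operatorname{Ric}'(\mathbf h)=0$ weakly near $p$, then $h$ is gauge-analytic at $p$.*

*Proof.* On a small ball, solve the Dirichlet problem $\beta\delta^*Y=\beta\mathbf h$ with $Y\in H^2$. By (1), $\mathbf a=\mathbf h-\delta^*Y$ satisfies $\nabla^*\nabla\mathbf a=2\mathring R\mathbf a$. It is analytic by (F3). ∎

**Lemma 4.** *Let $\mathbb D$ be an analytic connection on a vector bundle over a coordinate ball $B$. Let $S$ be a smooth section near $p\in B$ such that $\mathbb DS$ vanishes to infinite order at $p$. Then $S(p)$ extends to an analytic parallel section on $B$.*

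*Proof.* Let $S_0$ be the parallel transport of $S(p)$ along straight rays from $p$. It is analytic, by analytic dependence for linear ODEs. Along each ray, $S-S_0$ solves a linear ODE with zero initial value and with right side $O(|x-p|^k)$ for every $k$. So $S-S_0$ vanishes to infinite order at $p$. The same then holds for the analytic section $\mathbb DS_0$, which is therefore zero. ∎

**Proposition 5.** *Let $(h,v)\in\mathcal N(E)$ be in normal form. If $h$ is gauge-analytic at every point of a generating set $\hat\Sigma$, then $(h,v)$ is trivial.*

Step 1 below reproves the continuation principle of Nomizu [No], Anderson and An–Huang (see [AH, Theorem 9]). Steps 2–4 follow the outline of [AH, Section 4].

*Proof. Step 1: solving $\delta_g^*X=h$.* For small $\varepsilon>0$, put
$$V=\hat\Sigma\times\{-\varepsilon<s<0\},\qquad O=V\cup\hat\Sigma\cup\operatorname{Int}E .$$
Both sets are open and connected. Pushing in the $s$ direction shows that $\pi_1(V)\to\pi_1(O)$ is onto. By the hypothesis and Lemma 3, $O$ is covered by coordinate balls $B$ on which $h=a+\delta_g^*Y$ with $a$ analytic.

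Suppose $X\in H^2$ solves $\delta_g^*X=h$ near a point of $B$. Then $X_1=X-Y$ solves $\delta_g^*X_1=a$. By (3), $X_1$ is smooth and $(X_1,DX_1,1)$ is parallel for an analytic connection on $TB\oplus\operatorname{End}(TB)\oplus\mathbb R$. Lemma 4 extends $X_1$ analytically to $B$, and the equation $\delta_g^*X_1=a$ persists.

Thus every germ of a solution extends to $B$. The extension is unique, since two solutions differ by a Killing field. The germs of solutions therefore form a covering space of $O$. Since $\pi_1(V)\to\pi_1(O)$ is onto, the section $X=0$ over $V$ extends over $O$.

Along normal geodesics, (3) is a linear ODE for $(X,DX)$ whose coefficients are smooth up to $\Sigma$. So $X$ is smooth on $E$. It vanishes on $\hat\Sigma$, because it lies in $H^2_{\rm loc}(O)$ and vanishes on $V$.

*Step 2: $X=0$ on $\Sigma$.* Write $X=\eta\nu+\xi$ along $\Sigma$, and let $\gamma=g^\top$. The conditions $h^\top=0$ and $H'(h)=0$ say that
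$$\delta_\gamma^*\xi=-\eta A,\qquad \Delta_\gamma\eta+\big(|A|^2+\operatorname{Ric}_g(\nu,\nu)\big)\eta=\xi(H).$$
Apply $\beta_\gamma$ to the first equation and use (2). Then (F4) applies to $(\xi,\eta)$ on the connected manifold $\Sigma$, so $X|_\Sigma=0$.

*Step 3: $X\in\mathcal X$.* On the end $\{r\ge R_0\}$, (3) gives
$$|\partial^2X|\le Cr^{-1-q}\big(1+|\partial X|+r^{-1}|X|\big).$$
Let $\mu(R)=1+\sup_{R_0\le r\le R}|\partial X|$. Integration along rays gives $|X|\le Cr\mu(r)$, and then
$$\mu(R)\le C+C\int_{R_0}^Rr^{-1-q}\mu(r)\,dr .$$
By Gronwall's inequality $\mu$ is bounded, so $\partial^2X=O(r^{-1-q})$. Integrating twice, and using $q\neq1$, we get
$$\partial X=\Lambda+O(r^{-q}),\qquad X=\Lambda x+c+O(r^{1-q})$$
for a constant matrix $\Lambda$ and vector $c$. The matrix is skew because $h\to0$. Substituting back into (3) gives $X-\Lambda x-c\in C^{3,\alpha}_{1-q}$.

*Step 4: $2v=Xu$.* We have $2(h,v)-(L_Xg,Xu)=(0,f)$ with $f\in C^{2,\alpha}_{-q}$. The linearized equations give $D^2f=f\operatorname{Ric}_g$. Integrating twice from infinity gives
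$$\sup_{r\ge R}|f|\le CR^{-q}\sup_{r\ge R}|f|,$$
so $f=0$ for large $r$. Along any curve, the equation is a linear ODE for $(f,df)$. Hence $f\equiv0$. ∎

## 4. Proof of Theorem C and Corollary D

Enlarge $E_*$ by a thin collar $U$ to an exterior region $E_+=E_*\cup U$. Let $\mathcal H$ be the completion of the smooth static tensors with compact support in $\operatorname{Int}E_+$, in the norm
$$\|\mathbf h\|_{\mathcal H}^2=\int|\nabla\mathbf h|^2+r^{-2}|\mathbf h|^2 .$$
It contains every $H^1_{\rm loc}$ static tensor of finite norm that vanishes near $\partial E_+$. If such a tensor vanishes outside an exterior region $E$, it is a limit of tensors compactly supported in $\operatorname{Int}E$. Since $2q>n-2$, decay in $C^1_{-q}$ gives finite norm.

Define a bounded symmetric bilinear form on $\mathcal H$ by
$$Q(\mathbf h,\mathbf k)=\int\langle\nabla\mathbf h,\nabla\mathbf k\rangle-\tfrac12\langle d\operatorname{tr}\mathbf h,d\operatorname{tr}\mathbf k\rangle-2\langle\beta\mathbf h,\beta\mathbf k\rangle-2\langle\mathring R\mathbf h,\mathbf k\rangle .$$
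By (1), for test tensors $\mathbf k$ we have, in the sense of distributions,
$$Q(\mathbf h,\mathbf k)=2\int\langle T\operatorname{Ric}'(\mathbf h),\mathbf k\rangle.\tag{6}$$

Let $\mathcal V\subset\mathcal H$ be the span of the tensors $h$, extended by zero, where $(h,v)$ runs over the elements in normal form of $\mathcal N(E_1),\dots,\mathcal N(E_m)$.

**Lemma 6.** *The form $Q$ vanishes identically on the subspace of $\mathcal H$ spanned by $\mathcal V$, the tensors $f\theta^2\in\mathcal H$, and the tensors $\delta^*X\in\mathcal H$ with $X\in H^2_{\rm loc}$.*

*Proof.* By (1), (6) and density, $Q(\delta^*X,\cdot)=0$.

By (4) and (6), $Q(h+w\theta^2,f\theta^2)=0$ whenever $R'(h)=0$ as a distribution. This holds for $h=0$. It also holds for each generator $h$ of $\mathcal V$. Indeed, $h$ is Lipschitz and $R'(h)=0$ on both sides of $\partial E_i$. The only possible singular term in (4) is the jump across $\partial E_i$ of
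$$(\operatorname{div}_gh-d\operatorname{tr}h)(\nu)=-\partial_s\operatorname{tr}h,$$
and this vanishes by (5).

It remains to pair two generators $h$ and $k$, coming from $E_i$ and $E_j$ with $i\le j$. Let $(h,v)\in\mathcal N(E_i)$. Extend $w=2v/u$ smoothly to $E_+$ so that it vanishes near $\partial E_+$. Then $\operatorname{Ric}'(h+w\theta^2)=0$ in $\operatorname{Int}E_i$, while $k$ vanishes outside $E_i$. By (6), $Q(h+w\theta^2,k)=0$. We have just shown that $Q(w\theta^2,k)=0$. Hence $Q(h,k)=0$. ∎

**Lemma 7.** *Let $k\in\mathcal H$ be a tensor on $M$, and put $\mathbf k=k-(\operatorname{tr}k)\theta^2$. Then*
$$\int|Dk|^2\le Q(\mathbf k,\mathbf k)+C\int\big(|\beta_gk|^2+r^{-2-q}|k|^2\big).$$

*Proof.* We have $\operatorname{tr}\mathbf k=0$. The slices $\{z=\text{const}\}$ are totally geodesic, so $\theta$ is parallel along them. Therefore
$$|\nabla\mathbf k|^2\ge|Dk|^2+|d\operatorname{tr}k|^2 .$$
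The covariant derivative of $\mathbf k$ in the circle direction is $O(|du||k|)$. So
$$\beta\mathbf k=-\operatorname{div}_gk+O(|du||k|)=-\tfrac12d\operatorname{tr}k+\beta_gk+O(|du||k|),$$
which gives
$$2|\beta\mathbf k|^2\le|d\operatorname{tr}k|^2+C\big(|\beta_gk|^2+|du|^2|k|^2\big).$$
Insert both inequalities into the definition of $Q$. The terms $|d\operatorname{tr}k|^2$ cancel, and $|du|^2$ and $|\mathring R|$ are $O(r^{-2-q})$. ∎

**Proof of Theorem C.** All constants in this proof depend only on the background and on $E_*$.

*Step 1: $\mathcal V$ is finite dimensional modulo gauge.* Fix $\sigma\in(1-q,2-\frac n2)$. By (2) and (F1), the Dirichlet problem on $E_+$ for $P=\beta_g\delta_g^*:H^2_\sigma\to L^2_{\sigma-2}$ has a cokernel of finite dimension $d_1$. For $h\in\mathcal V$ we have $\beta_gh\in L^2_{\sigma-2}$, because $\sigma>1-q$. So on a subspace $\mathcal V_1\subset\mathcal V$ of codimension at most $d_1$, we can choose $X\in H^2_\sigma$ linearly in $h$ with
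$$PX=\beta_gh,\qquad X|_{\partial E_+}=0 .$$

Fix a smooth function $\chi$ equal to $0$ near $\partial E_+$ and to $1$ near $E_*$. Since $\sigma<2-\frac n2$, both $\delta^*(\chi X)$ and
$$k=h-\delta_g^*(\chi X)$$
lie in $\mathcal H$. Since $PX=0$ outside $E_*$,
$$\beta_gk=P\big((1-\chi)X\big)=-[P,\chi]X,\qquad\text{so}\qquad\|\beta_gk\|_{L^2}\le C\|X\|_{H^1(U)}.\tag{7}$$

We claim that
$$\|k\|_{\mathcal H}+\|X\|_{H^2(U)}\le C\big(\|r^{-1-q/2}k\|_{L^2}+\|X\|_{H^1(U)}\big).\tag{8}$$
There are three terms to bound.

- The tensor $\mathbf k=k-(\operatorname{tr}k)\theta^2$ has the form $h-\delta^*(\chi X)+f\theta^2$. So $Q(\mathbf k,\mathbf k)=0$ by Lemma 6. Then Lemma 7, (7) and (F2) bound $\|k\|_{\mathcal H}$.
- On $U$ we have $\delta_g^*(\chi X)=-k$. So (3) bounds $\|\chi X\|_{H^2(U)}$.
- The field $(1-\chi)X$ vanishes on $\partial U$. So (7) and the Dirichlet estimate for $P$ bound $\|(1-\chi)X\|_{H^2(U)}$.

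This proves (8).

By Rellich's theorem and the extra decay of the weight, the map $J(k,X)=(r^{-1-q/2}k,X)$ is compact from $\mathcal H\times H^2(U)$ to $L^2\times H^1(U)$. Choose an operator $J_0$ of finite rank $d_2$ with $\|J-J_0\|<1/(2C)$. If $J_0(k,X|_U)=0$, then (8) forces $k=0$.

Hence $\mathcal V$ has a subspace of codimension at most $d=d_1+d_2$ whose elements all have the form $\delta_g^*Y$ with $Y\in H^2_{\rm loc}$.

*Step 2: counting.* By Lemma 2, choose in each $\mathcal N(E_i)$ a complement $N_i$ to the trivial elements, consisting of elements in normal form. Suppose $\sum\dim N_i>d$. By Step 1, there are $(h_i,v_i)\in N_i$, not all zero, with
$$h_1+\dots+h_m=\delta_g^*Y .$$
Let $i$ be the least index with $(h_i,v_i)\ne0$. The later $h_j$ vanish near $\hat\Sigma_i$, because $E_{i+1}$ is closed and disjoint from $\hat\Sigma_i$. So $h_i=\delta_g^*Y$ near $\hat\Sigma_i$, and in particular $h_i$ is gauge-analytic there. By Proposition 5, $(h_i,v_i)$ is trivial. This contradicts the choice of $N_i$. ∎

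**Proof of Corollary D.** Let $s(t,x)$ be the signed distance to $\partial E_t$, positive in $\operatorname{Int}E_t$. Where $|s|$ is small, $\partial_ts$ equals $-\zeta$ at the nearest boundary point. Thus, once $s(\cdot,x)$ is negative it stays negative. If $x\in\hat\Sigma_t$, it becomes negative immediately after time $t$. Hence
$$E_{t'}\subset E_t\setminus\hat\Sigma_t\qquad\text{for }t'>t .$$
By Theorem C with $E_*=E_a$, we have $\operatorname{null}(E_t)>0$ for at most $d$ values of $t$. The remaining assertions follow from Theorems A and B, proved next. ∎

## 5. Proof of Theorem B

The boundary quantities $u$, $\nu(u)$, $A$ and $(D^k_\nu\operatorname{Ric})^\top$ are unchanged by diffeomorphisms that fix $\Sigma$ pointwise. So trivial elements satisfy (I) and (II). This proves the converse, and it allows us to assume that $(h,v)$ is in normal form.

By Proposition 5, it suffices to show that $h$ is gauge-analytic at each $p\in\hat\Sigma$. In both cases, (5) shows that $h$ and $Dh$ vanish on $\hat\Sigma$.

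*Case (I).* Here $v$ and $dv$ also vanish on $\hat\Sigma$. As in [AH], extend $(h,v)$ by zero. The extension is $C^1$ and piecewise smooth near $p$, so it solves the linearized equations weakly. Apply Lemma 3.

*Case (II).* For any metric $ds^2+\gamma_s$, the Gauss and Riccati equations give
$$(D_\nu^k\operatorname{Ric})^\top=-\tfrac12\partial_s^{k+2}\gamma_s+\big(\text{terms in }\gamma_s,\dots,\partial_s^{k+1}\gamma_s\text{ and their tangential derivatives}\big).$$
The metrics $g+\varepsilon h$ have this form near $\Sigma$. Linearizing, (II) shows successively that every $\partial_s^jh$ vanishes on $\hat\Sigma$. By the linearized equations, $D^2v-v\operatorname{Ric}_g$ is a linear differential expression in $h$. It therefore vanishes to infinite order on $\hat\Sigma$.

Extend $v$ smoothly across $\Sigma$. Apply Lemma 4 to $S=(v,dv)$ and the analytic connection
$$\mathbb D(f,\omega)=(df-\omega,\ D\omega-f\operatorname{Ric}_g).$$
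We obtain a function $v_0$ near $p$ with $D^2v_0=v_0\operatorname{Ric}_g$ and with the same 1-jet at $p$ as $v$. Since $R_g=0$, the pair $(0,v_0)$ solves the linearized static equations.

Both $(v,dv)$ and $(v_0,dv_0)$ are $\mathbb D$-parallel along $\hat\Sigma$, so they agree on $\hat\Sigma$ near $p$. The argument of Case (I), applied near $p$ to $(h,v-v_0)$, shows that $h$ is gauge-analytic at $p$. ∎

## 6. Proof of Theorem A

We use DeTurck's method with a finite-dimensional correction. The need for such a correction, and the normalization $\ell$ below, come from [AH1, AH].

By (F1), the space
$$\mathcal K=\{K\in\mathcal X:\beta\delta^*K=0\}$$
is finite dimensional. Its elements are smooth, with $\delta^*K\in C^{k,\alpha}_{-q}$ for all $k$. The map $\delta^*$ is injective on $\mathcal K$, because $K|_\Sigma=0$. Define $\ell(h,v)\in\mathcal K^*$ by
$$\ell(h,v)(K)=\int_Er^{-2}\big(\langle h,L_Kg\rangle+v\,K(u)\big)\,dv_g .$$

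For a pair $(\tilde g,\tilde u)$ near $(g,u)$, put $\tilde{\mathbf g}=\tilde g+\tilde u^2dz^2$. Tildes mark the operators of $\tilde{\mathbf g}$, and $(\cdot,\cdot)_\sim$ is its $L^2$ product over $E$. A *test field* is a $C^1$ vector field that vanishes on $\Sigma$ and differs from a Euclidean Killing field by a $C^1_{1-q}$ term.

The tensor $F=\operatorname{Ric}(\tilde{\mathbf g})$ satisfies
$$(F,\tilde T\tilde\delta^*X)_\sim=0\qquad\text{for all test fields }X.\tag{9}$$
If $\tilde{\mathbf g}$ is smooth and Euclidean near infinity, this is the contracted Bianchi identity integrated by parts. The general case follows by cutting off and mollifying, since the integrands are uniformly $O(r^{-2q-2})$ and $2q+2>n$. Differentiating at $\mathbf g$ shows that $F=\operatorname{Ric}'(\mathbf h)$ satisfies (9) with $\tilde{\mathbf g}=\mathbf g$.

**Lemma 8.** *Suppose $\varepsilon=\|\tilde{\mathbf g}-\mathbf g\|_{C^{2,\alpha}_{-q}}$ is small enough. Let $K\in\mathcal K$, and let $W\in C^{1,\alpha}_{-q-1}$ vanish on $\Sigma$. If*
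$$F=\tilde\delta^*W+r^{-2}T\delta^*K$$
*satisfies* (9), *then $K=0$ and $W=0$.*

*Proof.* The Dirichlet problem for $\beta\delta^*:C^{2,\alpha}_{1-q}\to C^{0,\alpha}_{-1-q}$ is onto by (F1). Its small perturbation $\tilde\beta\tilde\delta^*$ is therefore onto, with uniform bounds. Also $\|\tilde\beta\tilde\delta^*K\|_{C^{0,\alpha}_{-1-q}}\le C\varepsilon|K|$, where $|\cdot|$ is any norm on $\mathcal K$. So there is a test field $\tilde K$ with
$$\tilde\beta\tilde\delta^*\tilde K=0,\qquad\|\tilde K-K\|_{C^{2,\alpha}_{1-q}}\le C\varepsilon|K| .$$
Integration by parts gives $(\tilde\delta^*W,\tilde T\tilde\delta^*\tilde K)_\sim=0$. There are no boundary terms, because $W|_\Sigma=0$ and $2q+1>n-1$. Thus (9) with $X=\tilde K$ becomes
$$0=\int r^{-2}|T\delta^*K|^2+O(\varepsilon|K|^2).$$
The integral is positive definite on $\mathcal K$, so $K=0$.

Now take $X=W$ in (9). The integrated form of (2) gives
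$$\|\tilde\nabla W\|_\sim^2=\big(\operatorname{Ric}(\tilde{\mathbf g})W,W\big)_\sim\le C\varepsilon\int r^{-2}|W|^2 .$$
Hardy's inequality, applied to the length of $W$, gives $W=0$. ∎

**Existence.** With $\beta$ the background operator, define
$$\Phi(\tilde g,\tilde u,K)=\Big(\operatorname{Ric}(\tilde{\mathbf g})+\tilde\delta^*\beta\tilde{\mathbf g}+r^{-2}T\delta^*K,\ \ \beta\tilde{\mathbf g}|_\Sigma,\ \ \ell(\tilde g-g,\tilde u-u),\ \ \tilde g^\top,\ \ H_{\tilde g}\Big).$$
This is a smooth map from a neighborhood of $(g,u,0)$ in $\big((g,u)+C^{2,\alpha}_{-q}\big)\times\mathcal K$ to
$$C^{0,\alpha}_{-q-2}(E)\times C^{1,\alpha}(\Sigma)\times\mathcal K^*\times C^{2,\alpha}(\Sigma)\times C^{1,\alpha}(\Sigma).$$
Its derivative at $(g,u,0)$ has index zero. Up to terms of finite rank, it is the operator of Lemma 1 with $\dim\mathcal K$ extra unknowns and as many extra equations.

Let $(h,v,K)$ lie in the kernel of this derivative. Lemma 8, with $\tilde{\mathbf g}=\mathbf g$ and $F=-\operatorname{Ric}'(\mathbf h)$, gives $K=0$ and $\beta\mathbf h=0$. So $(h,v)\in\mathcal N(E)$. By hypothesis, $(h,v)=(L_Xg,Xu)$ with $X\in\mathcal X$. Then $\beta\mathbf h=0$ gives $X\in\mathcal K$, and $\ell(h,v)(X)=0$ gives $(h,v)=0$.

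The derivative is therefore bijective, and $\Phi$ is a local diffeomorphism. Put
$$(\tilde g,\tilde u,K)=\Phi^{-1}(0,0,0,\tau,\phi).$$
This depends smoothly on $(\tau,\phi)$ and satisfies the required estimate. Lemma 8 with $F=-\operatorname{Ric}(\tilde{\mathbf g})$ gives $K=0$ and $\beta\tilde{\mathbf g}=0$. Hence $\operatorname{Ric}(\tilde{\mathbf g})=0$. The conditions $\beta\tilde{\mathbf g}=0$ and $\ell=0$ are exactly the static-harmonic and orthogonal gauges of [AH].

**Uniqueness.** We show that every nearby pair can be put in these gauges. Write $\mathcal X=\mathcal X_0\oplus\mathcal Z$, where $\mathcal X_0=\mathcal X\cap C^{3,\alpha}_{1-q}$ and $\mathcal Z$ is a finite-dimensional space of Euclidean Killing fields cut off to the end.

For small $X=X_0+Z$, let $\psi_X\in\mathscr D$ be the map $p\mapsto\exp_pX_0(p)$ followed by the time-one flow of $Z$. Here $\exp$ belongs to a fixed smooth metric that is Euclidean on the end. For a pair $(g_1,u_1)$ near $(g,u)$, with $\mathbf g_1=g_1+u_1^2dz^2$, set
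$$\Psi(X,g_1,u_1)=\Big(\beta_{\psi_X^*\mathbf g}\,\mathbf g_1,\ \ \ell\big((\psi_X)_*g_1-g,\ (\psi_X)_*u_1-u\big)\Big)\in C^{1,\alpha}_{-q-1}\times\mathcal K^* .$$
Change variables by $\psi_X$ in the integral defining $\ell$. Then $\psi_X$ is composed only with fixed smooth tensors that have weighted bounds on all derivatives. Hence $\Psi$ is smooth.

The derivative of $\Psi$ in $X$ at $(0,g,u)$ is
$$X\mapsto-\big(2\beta\delta^*X,\ \ell(L_Xg,Xu)\big).$$
The first component is onto with kernel $\mathcal K$. The second restricts to a positive definite pairing on $\mathcal K$. So this derivative is bijective. By the implicit function theorem, $\Psi(X,g_1,u_1)=0$ for some $X$ that tends to $0$ as $(g_1,u_1)\to(g,u)$.

With $\psi=\psi_X$, the pair $\psi_*(g_1,u_1)$ satisfies both gauge conditions. It is close to $(g,u)$, because
$$\psi_*\mathbf g_1-\mathbf g=\psi_*(\mathbf g_1-\psi^*\mathbf g)$$
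and $\psi_*$ is uniformly bounded on $C^{2,\alpha}_{-q}$.

If $(g_1,u_1)$ is static vacuum with boundary data $(\tau,\phi)$, then $\Phi(\psi_*g_1,\psi_*u_1,0)=(0,0,0,\tau,\phi)$. Local injectivity of $\Phi$ gives $\psi_*(g_1,u_1)=(\tilde g,\tilde u)$. Finally, $\psi$ is unique, because an isometry of $E$ that fixes $\Sigma$ pointwise is the identity. ∎
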